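\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,cite}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Physical Universality on Every Alphabet using Retractable Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A cellular automaton is \emph{physically universal} if every transformation of every finite region can be carried out by preparing the cells around the region and waiting. The known examples split their alphabet into tracks that move at different velocities, and Salo and T\"orm\"a asked whether there is an example with only two states. We construct a reversible, physically universal cellular automaton on every alphabet with at least two symbols, in every dimension $d$. It implements any map $f$ on a cube of side $n$ from an initial box of volume $O(n^d+K(f))$, where $K$ is Kolmogorov complexity. This is optimal for gadgets that signal when they finish, whereas earlier gadgets grow with the circuit size of $f$. The automaton can also implement $f$ in time polynomial in its circuit size, and it can implement a bijection without leaving any record of the input outside the region. The same construction gives a physically universal quantum cellular automaton with a single qubit per cell.
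\end{abstract}

\section{Introduction}\label{sec:intro}

A basic question about any model of physics is how much control it gives to an experimenter made of the same material as the experiment. Janzing~\cite{Jan} made this precise for cellular automata. He called an automaton \emph{physically universal} if any map on the patterns of a finite region can be carried out by preparing the cells outside the region and running the rule for a fixed time. Unlike the input of a universal computer, the input here is not encoded. It may be any pattern at all, including a working copy of the machinery that is meant to read it. Schaeffer~\cite{Sch} gave the first example, a two-dimensional lattice gas. Its rule acts on bits, but through two alternating partitions of the plane into $2\times2$ blocks. Written with one rule for all cells and all times, it has 16 states.

Salo and T\"orm\"a~\cite{ST} next gave a one-dimensional example, with four tracks of particles and again 16 states. They closed by asking whether a physically universal automaton exists on the binary alphabet, and more generally which state sets and radii are possible. The usual way to shrink an alphabet is to encode each state as a block of bits. That is not enough here, because the automaton must also read and write all the patterns that encode nothing.

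Schaeffer~\cite{SchQ} then obtained a physically universal \emph{quantum} cellular automaton, with several qubits per cell. These three constructions share two limitations. They rely on a factorization of the alphabet into tracks, which an alphabet of prime size does not have. They also lay out a circuit for the desired map $f$ gate by gate. On a cube of side $n$ in $\Z^d$, that circuit may need exponentially many gates in $n^d$ even when $f$ has a description of $O(\log n)$ bits. An example is the lexicographically first map of maximum circuit size.

In this paper we remove both limitations. For every alphabet with at least two symbols and every $d\ge1$ we construct a reversible, physically universal cellular automaton. This settles the question about the binary alphabet and shows that every nontrivial state set is possible. We do not determine the possible radii. Our gadgets have size $O(n^d+K(f))$, where $K(f)$ is the Kolmogorov complexity of $f$, and we give a matching lower bound for gadgets that signal when they finish. The automaton also has the polynomial efficiency of the earlier examples, and it has a quantum version with one qubit per cell.

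\textbf{Our Approach.}
We start from an idea of Luchsinger, Schweller and Wylie~\cite{LSW} in tile self-assembly. To build a shape at constant scale from its shortest description, they run a fuel-efficient Turing machine~\cite{SS} away from the shape. Instructions then walk along a path to its tip, where each is consumed to extend the path by one block, and the apparatus is removed in pieces of constant size. We make such a path reversible. As it extends, it absorbs whatever lies ahead and sends it back to the machine. As it retracts, it prints arbitrary symbols and leaves nothing of itself behind. The new difficulty is that the region may contain hostile paths. We show that they can neither block our path nor outrun it.

\textbf{Additional Related Work.}
Construction arms go back to von Neumann~\cite{vN}, whose arm builds only quiescent patterns. Salo and T\"orm\"a~\cite{STM} constructed a physically universal Turing machine, a setting with only one head. Kopra~\cite{Kop} constructed reversible automata, including binary ones, that break every finite configuration into gliders. We use several standard tools: non-overlapping marker words~\cite{BLR}, conveyor belts~\cite{KR}, and Bennett's history records and uncomputation~\cite{Ben}. Lemma~\ref{lem:safe} is a variant of the safe rewriting of Salo~\cite{Sal}.

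\textbf{Paper layout.}
Section~\ref{sec:defs} defines the model and Section~\ref{sec:overview} outlines the construction. Section~\ref{sec:rule} specifies the automaton. Section~\ref{sec:path} shows that paths can read and write every pattern, and Section~\ref{sec:transport} moves the data between the paths and the machine. The main theorem is in Section~\ref{sec:main}, the lower bound in Section~\ref{sec:lower}, and the quantum version in Section~\ref{sec:quantum}. Section~\ref{sec:conclusion} lists open questions.

\section{Definitions and Model}\label{sec:defs}

\subsection{Cellular Automata and Physical Universality}

\textbf{Configurations.}
Fix $d\ge1$ and an alphabet $A=\{0,\dots,q-1\}$ with $q\ge2$. Implicit constants and polynomials may depend on $d$ and $q$. A \emph{configuration} is a map $\Z^d\to A$. It is \emph{finite} if only finitely many cells are nonzero. A \emph{row} is a line of cells parallel to the first unit vector $e_1$, which points to the right. Words are always read along rows. The \emph{position} of a cell is its first coordinate, and the position of a word is that of its leftmost cell. We write $D=\{0,\dots,n-1\}^d$.

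\textbf{Automata.}
A \emph{cellular automaton} updates every cell by the same function of a fixed finite neighborhood. It is \emph{reversible} if it has an inverse that is a cellular automaton. All automata in this paper fix the zero configuration.

\begin{definition}[Gadget]
Let $F$ be a cellular automaton and $f:A^D\to A^D$. A \emph{gadget for $f$} with \emph{time} $t\ge1$ is a finite configuration $g$ on $\Z^d\setminus D$ such that
\[F^t(u\sqcup g)|_D=f(u)\qquad\text{for all }u\in A^D.\]
Its \emph{size} is the volume of the smallest box that contains $D$ and the nonzero cells of $g$. It is \emph{clean} if the restriction of $F^t(u\sqcup g)$ to $\Z^d\setminus D$ does not depend on $u$.
\end{definition}

\begin{definition}[Physical Universality]
$F$ is \emph{physically universal} if, for every $n$, every map $f:A^D\to A^D$ has a gadget.
\end{definition}

This covers all finite regions: enclose the region in a cube, fill the rest of the cube with zeros, and extend the map by the identity.

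\textbf{Reversible Circuits.}
A \emph{reversible circuit} is a sequence of gates, each permuting the eight values of three wires. We use two standard facts~\cite{Ben,Tof}. Let $\gamma$ be a map on a set of bit strings of equal length, computed by a Boolean circuit of size $s$, counting inputs and outputs. First, some reversible circuit of size $O(s)$ maps $(z,0\cdots0)$ to a string that begins with $\gamma(z)$. Second, if $\gamma$ is injective and its inverse also has a circuit of size $s$, then the result can be made exactly $(\gamma(z),0\cdots0)$. Both circuits can be built in polynomial time. Letters of $A$ are written in binary when they enter a circuit.

\subsection{Descriptional Complexity}

\begin{definition}[Kolmogorov Complexity]
$K(f)$ is the length of a shortest program, for a fixed universal Turing machine, that prints $n$ and the table of $f$.
\end{definition}

The time $t$ could itself carry information about $f$. The next definition rules this out.

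\begin{definition}[Self-Timed Gadget]
Fix a \emph{signal word} for the automaton. A gadget is \emph{self-timed} if, on every input, its time $t$ is the first positive time at which the signal word starts at the cell $ne_1$.
\end{definition}

\section{Concept/Construction Overview}\label{sec:overview}

\subsection{Conceptual Overview}

All machinery is made of \emph{tiles}, which are special binary words of a fixed length $\ell$. In each row of the region we place a path of tiles whose tip faces the input. A belt runs along the path to the tip and back. When the belt brings fuel, the tip advances by $\ell$ cells, and a code for the symbols it has covered leaves on the belt. When the belt brings a code, the tip retreats and prints those symbols.

The input can interfere in two ways. First, to keep the automaton reversible we must disable a tip when another is acting nearby, so a tip in the input could block ours. We give each tip two chances to advance, under rules that inspect very different lengths of path behind it. No arrangement of tiles can block both. Second, a path in the input could carry information away as fast as we pursue it. We therefore make one advance cost far more fuel than a tile can hold. A hostile path can gain net fuel only by having tiles printed behind it, and this is too slow.

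\subsection{Construction Overview}

Each row that meets $D$ starts as follows:
\[
\cdots000\ \ \boxed{\text{input}}\ \boxed{\text{tip}}\ \boxed{\text{path tiles}}\ \boxed{\text{tape tiles}}\ \boxed{\text{end tile}\vphantom{p}}\ \ 000\cdots
\]
The end tile moves right and lays fresh tape. One Turing machine head works on the tape tiles of all the rows.

\paragraph{Construction Steps Overview:}
\begin{enumerate}
\item \textbf{Reading.} The tips advance together for $n$ steps. They absorb the input and everything it has grown into.
\item \textbf{Collection.} The codes are taken off the belts and stored on the tape.
\item \textbf{Computation.} The head recovers $u$ and computes $f(u)$. It then computes the codes that the tips would produce if they absorbed $f(u)$ with time running backward.
\item \textbf{Delivery.} The head puts those codes on the belts.
\item \textbf{Writing.} The tips retreat for $n$ steps and leave exactly $f(u)$.
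\end{enumerate}
The head never branches on the data, so the schedule is the same for all inputs.

\section{Rule Construction}\label{sec:rule}

The automaton is a composition of simple reversible automata. We first describe the kinds of map we use and then list the maps.

\paragraph{Tiles.}
Given a finite set of \emph{labels}, choose $k\ge1$ large enough to give each label its own binary word
\[110\,b_10\,b_20\cdots b_k0\]
of length $\ell=2k+3\ge5$. A \emph{tile} is an occurrence of one of these words in a configuration. Each word ends in $0$ and contains $11$ only at its start, so distinct tiles never overlap. Hence changing the labels of tiles creates no tile in a new place: such a tile would be disjoint from all the changed ones, and would have been there before. In particular, every permutation of the labels defines a reversible automaton.

\paragraph{Lanes.}
Suppose that the tiles of some class have a \emph{forward} field and a \emph{backward} field with the same range. Let $v$ be one of $\ell e_1,e_2,\dots,e_d$. The \emph{lane shift} moves the forward content of the tile at $z$ to the forward field of the tile at $z+v$, and its backward content to the backward field of the tile at $z-v$. If there is no tile of the class at the destination, the content turns around into the other field of its own tile. Every field receives exactly one content, so this is a reversible automaton.

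\paragraph{Rewriting.}
A \emph{rule} is a set of words of one length $L$, with an involution of that set which changes only the first $a$ letters. These letters are the \emph{active part}. A \emph{match} is a cell at which one of the words starts. A match is \emph{isolated} if no other match in its row is at distance less than $L+a$. It is \emph{safe} if it is isolated and rewriting it alone leaves the set of matches unchanged. To \emph{apply} the rule is to rewrite all safe matches at once.

\begin{lemma}\label{lem:safe}
Applying a rule is a cellular automaton and an involution.
\end{lemma}
\begin{proof}
Safety is a local condition. No interval of length $L$ meets the active parts of both an isolated match and another match. Each such interval therefore sees at most one rewriting, which is safe. So the set of matches is preserved, and with it the set of isolated matches.

Whether an isolated match is safe depends only on the intervals of length $L$ that meet its active part. No other rewriting changes these intervals. Its own rewriting does not change its safety, since the rule is an involution. Thus the safe matches are preserved, and a second application undoes the first.
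\end{proof}

\paragraph{Tile Types.}
There is a \emph{tip} $T$, there are two \emph{end tiles} $E$ and $E'$, and there are \emph{path tiles} and \emph{tape tiles}. Each path or tape tile has an \emph{inbound slot} and an \emph{outbound slot}, and each slot holds a \emph{fuel bit} and a \emph{data bit}. We write $0$ for an empty slot, $1$ for a slot with only its data bit set, and $\star$ for a slot with only its fuel bit set. For $s\in\{0,1,\star\}$, let $P_s$ be the path tile with inbound slot $s$ and empty outbound slot.

A tape tile also has the following fields:
\begin{itemize}
\item a tape symbol and a \emph{stored bit};
\item one \emph{seat} for each move in $\{0,\pm e_1,\dots,\pm e_d\}$, holding three \emph{hand bits} and either a state of the head or nothing;
\item a forward and a backward \emph{waste field}, each holding either a triple (seat, state, tape symbol) or nothing.
\end{itemize}
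The tape tile with all fields blank is $B$.

\paragraph{The Head.}
The head is a deterministic $d$-dimensional Turing machine that moves from tile to tile. It reads its state, the tape symbol, and an input bit called the \emph{bell}. From these alone it chooses a new state, a new symbol, a move, and one operation. The operation permutes the eight values of its hand, or exchanges the first hand bit with the stored bit, or exchanges the stored bit with the inbound data bit.

Its program is a fixed interpreter. It reads a bit string $\pi$ from the tape by following arrows, runs $\pi$ on a universal machine, and carries out the resulting list of orders. There are four kinds.
\begin{enumerate}
\item Wait for at least a given number of transitions.
\item Apply a given gate to the stored bits of three given tiles. The head collects the bits by exchanges, applies the gate, and puts them back.
\item Write a given \emph{mark} on a given tile, on a separate track of the tape.
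\item As the last order, go to a given tile, wait for the bell, and from that transition on obey the marks.
\end{enumerate}
Obeying a mark takes exactly four transitions. In the first, the head exchanges the stored bit with the inbound data bit. It then travels by the displacement named in the mark, which is at most three moves. A special final mark makes the exchange and leaves the head idle forever.

The head reaches a given tile, and returns, by laying a trail from its starting tile. It touches the stored and data bits only as ordered. Its running time is polynomial in $|\pi|$, the running time of $\pi$, and the numbers in the orders. The interpreter depends only on $d$. This fixes the labels and $\ell$, and the other constants are then given by Table~\ref{tbl}.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|}\hline
\textbf{Constant} & \textbf{Meaning}\\\hline
$m=2q\ell$ & fuel used by one advance\\
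$k_1=2,\quad k_2=m+6$ & empty path tiles required by the two jaw rules\\
$h=2m+7$ & path tiles in the longest jaw\\
$\Lambda=2h-1$ & belt shifts per step\\\hline
\end{tabular}
\caption{The constants of the construction.}\label{tbl}
\end{table}

\paragraph{Transition.}
For each value of the bell we turn a transition of the head into a permutation of the tape labels. The \emph{control part} of a label consists of its tape symbol, the states in its seats, and its waste fields. It is \emph{ready} if exactly one seat holds a state and the forward waste field is empty. On a ready control part, write the new symbol, remove the old state, put the new state in the seat of the chosen move, and record the old seat, state and symbol in the forward waste field. Fix every control part that holds no state in its seats. This partial map is injective, and we extend it to a permutation of the control parts.

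If the old control part is ready, we also perform the chosen operation with the hand of the old seat, and then exchange the hands of the old and new seats. Otherwise we leave all bits alone. The result is a permutation of the labels, and it never changes a fuel bit.

\paragraph{Machine Phase.}
\emph{Growth} applies the rule $E\,0^\ell\leftrightarrow B\,E'$, with $L=a=2\ell$, and then exchanges the labels $E$ and $E'$. A \emph{tick} consists of the following, in order:
\begin{enumerate}
\item the transition;
\item growth, twice;
\item for each $j$, the lane shift of the seats $+e_j$ and $-e_j$ along axis $j$, on the tape tiles;
\item the lane shift of the waste fields along $\ell e_1$, on the tape tiles, twice.
\end{enumerate}
The \emph{belt shift} is the lane shift along $\ell e_1$ on the path and tape tiles together, with the outbound slot as the forward field. The \emph{catch} exchanges the stored bit with the outbound data bit in every tape tile whose inbound slot holds fuel.

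The \emph{machine phase} $M$ consists of $\Lambda$ repetitions of: tick, tick, belt shift, catch. The bell is on in its first tick only.

\paragraph{Jaws.}
Since $2^{m/2+1}>2q^\ell$, we can give each pair $(c,w)\in\{1,2\}\times A^\ell$ its own nonzero \emph{code} $b_0b_1\cdots b_m\in\{0,1\}^{m+1}$ with $b_i=0$ for odd $i$. The entries of even index are the \emph{code bits}. For $c\in\{1,2\}$, let $J_c$ apply the rule
\[
\underbrace{w\ T\ P_\star^{\,m}\ P_0^{\,k_c}}_{\text{open jaw}}
\quad\longleftrightarrow\quad
\underbrace{T\ P_{b_0}P_{b_1}\cdots P_{b_m}\ P_0^{\,k_c}}_{\text{closed jaw}}
\qquad(w\in A^\ell),
\]
where $b$ is the code of $(c,w)$. Here $a=(m+2)\ell$ and $L=(m+2+k_c)\ell$. When a jaw closes, its tip \emph{advances} by $\ell$ cells to the left. When it opens, its tip \emph{retreats} and \emph{prints} $w$.

The \emph{body} of a jaw consists of its displayed tip and path tiles. Since $w$ is arbitrary, the presence of a jaw depends only on its body. Two bodies that overlap share a tile, and so they have the same tip.

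Our automaton is
\[F=J_2\circ J_1\circ M.\]
It is reversible, and it changes no row that is entirely zero. A \emph{step} is one application of $F$.

\section{Path Extension and Retraction}\label{sec:path}

This section shows that the tips can absorb any pattern, in either direction of time.

\paragraph{Walls.}
A finite configuration has a \emph{wall at $p$} if it is zero outside the rows that meet $D$, and each of those rows has a tip at position $p$, followed by at least $h$ path tiles, with no tip further right. The \emph{territory} is the part of the configuration at positions less than $p$. We assume nothing about its contents.

\begin{lemma}\label{lem:separate}
Each map in the machine phase, and its inverse, preserves a wall at $p$ and acts separately on the territory and on the rest of the configuration.
\end{lemma}
\begin{proof}
No tile straddles the boundary. Lanes along a row stop at the tip, and lanes across rows join tiles of equal position. Changes of label in $M$ preserve the set of tips and the set of path tiles.

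A word of the growth rule is a tape or end tile, followed by an end tile or by $0^\ell$. Since tiles begin with $1$, it overlaps no other tile, before or after rewriting. It therefore lies in the territory or beyond the $h$ path tiles, and rewriting it creates no tip. Matches on opposite sides are more than $4\ell$ apart, so they do not affect each other's safety.
\end{proof}

Thus $M$ induces a bijection $M_p$ of the territories at $p$, which fixes the blank territory.

\paragraph{Packets.}
Unroll the belt behind a tip of the wall as $\cdots s_{-1}s_0s_1s_2\cdots$, where $s_i$ and $s_{1-i}$ are the inbound and outbound slots of the $i$th tile behind the tip. Away from the far end of the belt, a belt shift replaces each $s_i$ by $s_{i+1}$. Define the \emph{packets}
\[X=0^{h-1}\,\star^m\,0^{m+6},\qquad Y_b=0^{h}\,b\,0^{m+6},\]
where $b$ is a code. Their lengths are $2(h-1)$ and $2h$. A packet is \emph{centered} if its second half begins at $s_1$. A centered $X$ gives an open jaw for both rules, and closing it replaces $X$ by a centered $Y_b$.

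The centers of an adjacent $X$ and $Y_b$ are $(h-1)+h=\Lambda$ apart. So when a train of packets is being converted from either kind to the other, each machine phase centers the next packet.

\begin{lemma}\label{lem:advance}
Suppose there is a wall at $p$ with $X$ centered in every row. Apply $J_1$ and $J_2$ in either order. Then there is a wall at $p-\ell$, each of these packets has been replaced by a centered $Y_b$, and nothing further right has changed. The new territory and the codes depend only on the old territory and the order.
\end{lemma}
\begin{proof}
The rules act on each row separately, so fix a row. The open jaw of the wall is a match of both rules at $z=p-\ell$. Call a jaw with any other tip \emph{hostile}. A hostile body cannot contain the tip of the wall. So a hostile jaw lies entirely in the territory, and rewriting it leaves the body of the wall intact.

If $z$ is isolated for a rule, then it is safe for that rule. Indeed, all other jaws of the rule miss its active part and survive the rewriting. After the rewriting, the active part lies inside the closed body. Any other body is disjoint from it, and was therefore present before.

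Next, $z$ is always isolated for at least one rule. Otherwise, for each $c\in\{1,2\}$ there is a hostile jaw of rule $c$ at distance less than $L+a$ from $z$. Let $r_c$ be the position just after its right end. Then
\[p-(m+3)\ell=z-a<r_c\le p,\qquad\text{so}\qquad |r_1-r_2|<(m+3)\ell.\]
Both bodies have at least $m+3$ tiles, so they overlap and have the same tip. But a body for rule 1 has at most $m+4$ tiles, and a body for rule 2 has at least $2m+7$. Hence $r_2-r_1\ge(m+3)\ell$, a contradiction.

If $z$ is isolated for the rule applied first, the jaw closes. Its code belongs to that rule, so the second rule leaves it alone. If not, the jaw stays open. The first rule preserves its own set of matches, so afterward $z$ is still not isolated for it. By the previous paragraph $z$ is now isolated for the second rule, and the jaw closes.

In each case the rewritings are determined by the territory and the centered packet, which proves the last claim.
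\end{proof}

We call this operation an \emph{advance of the wall}.

\paragraph{Fuel.}
We now show that the wall overtakes everything in front of it.

\begin{lemma}\label{lem:fuel}
Start with a territory at $p=n$ whose nonzero cells lie in $D$. Perform $n$ advances of the wall, interleaved with any applications of $M_p$ or $M_p^{-1}$ for the current $p$. Throughout, every nonzero cell of the territory has position at least $-2n$. In particular, the final territory is blank.
\end{lemma}
\begin{proof}
The \emph{run} of a tip is the maximal sequence of abutting path and tape tiles directly to its right. It may be empty. Define the \emph{reach} of a tip in the territory as
\[(\text{its position})-\frac{\ell}{m}\,(\text{number of fuel bits set in its run}).\]
Let $\Phi$ be the minimum of these reaches and of the positions of the nonzero cells of the territory, or $+\infty$ if the territory is blank. At the start a run has at most $n/\ell$ tiles, each with at most two units of fuel. So $\Phi\ge-2n/m\ge-n$.

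No map in the machine phase decreases $\Phi$, and neither does its inverse. A change of labels keeps the first symbol of each tile and the total fuel of each run. The growth rule keeps the first symbol of its word, and adds or removes a tile without fuel just before an end tile. It cannot join two runs.

Now apply one of $J_1,J_2$, and let $\Phi$ denote the value beforehand. An advancing tip had at least $m$ units of fuel, so its new position is at least its old reach. A retreating tip changes nothing to the left of its old position. Thus all nonzero cells of the territory still have position at least $\Phi$.

Call a tile of the new configuration \emph{printed} if it meets a word $w$ that has just been printed. Every other tile is either untouched or part of a rewritten body. Fewer than $\ell$ cells separate a printed tile from the tip that printed it, so no path or tape tile directly follows it. In particular a printed tip has an empty run, and its reach is at least $\Phi$.

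Consider any other tip of the territory. Its own advance or retreat, if any, changes its position by $\mp\ell$ and its fuel by $\mp m$, which leaves its reach unchanged. Its new run contains no tile of another jaw's rewritten body, since those tiles lie in the run of that jaw's tip. It contains at most one printed tile, which comes last. Its untouched tiles therefore belonged to its old run. So the run gains at most two further units of fuel, and the reach drops by at most $2\ell/m=1/q\le1/2$.

There are $2n$ applications of jaw rules, so $\Phi\ge-2n$ throughout. The wall ends at $n-n\ell\le-4n$, with only zeros to its left.
\end{proof}

\paragraph{Read.}
Regard $u\in A^D$ as a territory at $n$. Repeat the following $n$ times: apply $M_p$, and then advance the wall by $J_2\circ J_1$. This is what $F$ does when each belt brings the train $X^n$. It produces $n$ codes in each row, with $N=(m/2+1)n^d$ code bits in all. Call these bits $\rho(u)\in\{0,1\}^N$. By Lemma~\ref{lem:fuel}, the territory ends blank.

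\paragraph{Write.}
Regard $v\in A^D$ as a territory $v_0$ at $n$. For $i=1,\dots,n$, advance the wall from $v_{i-1}$ by $J_1\circ J_2$. This gives a territory $v_i'$ and a code $b^{(i)}$ in each row. Put $v_i=M_{n-i\ell}^{-1}(v_i')$. Let $\omega(v)\in\{0,1\}^N$ list the code bits of the trains $Y_{b^{(n)}}\cdots Y_{b^{(1)}}$.

\begin{lemma}\label{lem:write}
Suppose there is a wall at $n-n\ell$ with blank territory and at least $h+n$ path tiles behind each tip. Suppose the next $n$ machine phases center the packets of $\omega(v)$ in turn. After these $n$ steps the wall is at $n$, the territory is $v$, and every packet has been replaced by $X$.

Moreover, $\rho$ and $\omega$ are injective. They and their inverses have Boolean circuits that can be built in time polynomial in $n$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:fuel}, $v_n$ is blank. Suppose the territory is $v_i$. The machine phase turns it into $v_i'$ and centers $Y_{b^{(i)}}$. Since $J_2\circ J_1$ is the inverse of $J_1\circ J_2$, the jaws then restore $v_{i-1}$ and $X$. The first claim follows by induction.

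This recovers $v$ from $\omega(v)$. In the same way, undoing the read process from the blank territory recovers $u$ from $\rho(u)$. Each of the four maps is thus computed by $O(n)$ rounds of fixed local rules on $O(n^d)$ cells.
\end{proof}

\section{Information Transport}\label{sec:transport}

It remains to bring $\rho(u)$ to the head and to send $\omega(f(u))$ back.

\paragraph{The Gadget.}
Let \emph{column} $j$ be the $\ell$ positions starting at $n+j\ell$. For a bit string $\pi$, the configuration $g(n,\pi)$ has the following in each row that meets $D$:
\begin{itemize}
\item a tip in column $0$;
\item path tiles in columns $1,\dots,3hn$, whose outbound slots are empty and whose inbound slots spell $0^hX^n$ followed by zeros;
\item tape tiles in columns $3hn+1,\dots,13hn+\lceil|\pi|/n^{d-1}\rceil$, followed by $E$.
\end{itemize}
The tape tiles are blank with three exceptions. The head sits on the first tape tile of the row through the origin. The string $\pi$ is written with arrows along a path that starts there and snakes through the tape tiles of all the rows. Finally, each row has one unit of fuel, the \emph{trigger}, in the inbound slot of a column $j_0\in\{12hn,12hn+1\}$ chosen below. The size of $g(n,\pi)$ is $O(n^d+|\pi|)$.

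\paragraph{Turing Machine Tape.}
Each row has a single growth match behind the wall, and it is safe. So each tick appends two blank tape tiles to every row before any lane moves. Nothing moves more than two columns per tick, so only blank contents turn around at the right end. The tape therefore behaves as if it were infinite to the right. Our orders never send the head off the tape in another direction.

A waste record written in column $j$ is in column $j+2i$ after $i$ ticks, when the head is in a column at most $j+i$. Hence the head always finds its tile ready, and it makes one correct transition per tick. Its movements do not depend on the input.

\paragraph{Collection.}
The triggers take the codes off the belts in all rows at once.

\begin{lemma}\label{lem:collect}
For a suitable $j_0$, if the head first waits for $26hn$ ticks, then on input $u$ the following holds at that time. The wall is in column $-n$ and the territory is blank. The bits of $\rho(u)$ are the stored bits of $N$ tape tiles, whose places do not depend on $u$ and can be computed in time polynomial in $n$. All other stored, hand and data bits are zero, and no tape tile has inbound fuel.
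\end{lemma}
\begin{proof}
The first packet starts at $s_{h+1}$, so the first machine phase centers it. The first $n$ steps are then the read process. They leave the wall in column $-n$ with a blank territory. One step later, after $(n+1)\Lambda\le4hn$ belt shifts, all code bits are in outbound slots, in columns between $-n$ and $4hn+1$. These columns have equal parity, because the packets have even length and the code bits have even index. The trigger is in a column at least $8hn$. Choose $j_0$ so that this column has the same parity.

From then on each code bit moves right, and the trigger moves left, by one column per shift. They meet in the column halfway between them. This column is at least $(8hn-n)/2>3hn$, so it holds a tape tile. The catch stores the bit there and empties its slot. Different bits are stored in different tiles, and all other catches exchange two zeros.

The trigger leaves the tape tiles within $13hn$ shifts, and it returns only as outbound fuel, which causes no catch. The wall does not move after step $n$, because a jaw needs a nonzero code or $m$ units of fuel in its inbound slots.
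\end{proof}

\paragraph{Delivery.}
The trains must reach the tips of all rows at the same step. The head arranges this by walking along a path that drifts left with the inbound slots.

\begin{lemma}\label{lem:deliver}
Suppose that, after collection and some gates, $N$ given tiles store $\omega(v)$, and that all tiles used as wires lie in columns at most $j$. There is a list of orders, independent of $v$, after which the hypothesis of Lemma~\ref{lem:write} holds at a step independent of $v$. The time needed to compute the list, and the number of steps, are polynomial in $n+j$.
\end{lemma}
\begin{proof}
The trains fill a box $\{0,\dots,2hn-1\}\times\{0,\dots,n-1\}^{d-1}$ of slots. List its points as $z_0,z_1,\dots$ so that consecutive points are adjacent. Choose the least $j_1>j+4hn^d$ such that $\Lambda$ divides $j_1+n+h-1$. In (column, row) coordinates, let \emph{stop $i$} be the tape tile
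\[z_i+(j_1-2i)e_1.\]
Consecutive stops are at most three moves apart. Their columns strictly decrease and exceed $j$, so the stops are distinct and store zeros.

The orders swap each bit of $\omega(v)$ into the stop that corresponds to its slot, and mark each stop with the displacement to the next. The last stop gets the final mark. The head then starts from stop $0$ at the bell. It makes the exchange at stop $i$ after $4i$ ticks, that is, after $2i$ belt shifts. The inbound slot there is the one that was at $z_i+j_1e_1$ when the bell rang, and it is empty. So the effect is the same as if all the trains had been placed at the bell, starting in column $j_1$. The stops are left storing zeros, and the walk ends before the trains reach the path tiles.

Column $j_1$ is the $(j_1+n)$th behind the wall. The second half of the first packet therefore starts at $s_{j_1+n+h}$, and it is centered by machine phase number $(j_1+n+h-1)/\Lambda$. After each earlier machine phase, all nonzero data bits lie beyond $s_\Lambda$, so the wall stays still. The remaining packets are centered in the following steps.
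\end{proof}

\section{Physical Universality at Optimal Size}\label{sec:main}

We can now state and prove the main result.

\begin{theorem}\label{thm:main}
For every $d\ge1$ and every alphabet $A$ with at least two symbols, the reversible cellular automaton $F$ on $A^{\Z^d}$ is physically universal. For every $f:A^D\to A^D$:
\begin{enumerate}
\item[(a)] There is a self-timed gadget for $f$ of size $O(n^d+K(f))$.
\item[(b)] From a Boolean circuit of size $s$ for $f$, one can compute in polynomial time a self-timed gadget whose size and time are polynomial in $n+s$.
\item[(c)] If $f$ is a bijection, the gadget in (a) can be made clean. So can the gadget in (b), given also a circuit of size $s$ for $f^{-1}$.
\end{enumerate}
\end{theorem}
\begin{proof}
A circuit for $f$, together with the circuits of Lemma~\ref{lem:write}, gives a circuit for the map $\rho(u)\mapsto\omega(f(u))$. Make it a reversible circuit. Its input wires are the stored bits of Lemma~\ref{lem:collect}, and its other wires are unused stored bits, which are zero. Consider this list of orders: wait for $26hn$ ticks, apply the gates, and deliver the result by Lemma~\ref{lem:deliver}. A fixed algorithm produces the list in polynomial time from $n$ and the circuit for $f$. That algorithm contains a description of $F$. This is not circular, since the algorithm is written on the tape and is not part of the head.

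Let $\pi$ be any program that prints the list. By Lemmas~\ref{lem:collect}, \ref{lem:deliver} and~\ref{lem:write}, there is a time $t$, independent of $u$, at which $F^t(u\sqcup g(n,\pi))$ has a wall at $n$ and territory $f(u)$. So $g(n,\pi)$ is a gadget for $f$. At times $1,\dots,t-1$, column $0$ holds path tiles. The gadget is therefore self-timed, with signal word $T$.

For (a), let $\pi$ run a shortest program for $f$, build a circuit from the table, and apply the fixed algorithm. Then $|\pi|\le K(f)+O(1)$. For (b), let $\pi$ contain $n$ and the given circuit. All running times and coordinates are then polynomial in $n+s$.

For (c), the map $\rho(u)\mapsto\omega(f(u))$ is injective, and its inverse $\rho\circ f^{-1}\circ\omega^{-1}$ also has a circuit. Choose the reversible circuit that returns all other wires to zero. Delivery then leaves every stored and hand bit zero, and writing replaces every packet by $X$. The control parts and the triggers never depended on $u$, and the territory is zero outside $D$. So the gadget is clean.
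\end{proof}

\section{Lower Bound}\label{sec:lower}

The size in Theorem~\ref{thm:main}(a) is optimal for every $f$, up to a constant factor. The argument is the usual one for program size, as in~\cite{SW,LSW}.

\begin{theorem}
Fix any cellular automaton and signal word. Every self-timed gadget for a map $f:A^D\to A^D$ has size $\Omega(n^d+K(f))$.
\end{theorem}
\begin{proof}
Let the size be $V$. The box contains $D$, so $V\ge n^d$. The number $n$, the corners of the box, and its contents can be written in $O(V)$ bits. From this description, a fixed program simulates the automaton on each input until the signal appears, and prints the table of $f$. Hence $K(f)=O(V)$.
\end{proof}

\section{Extension to Qubits}\label{sec:quantum}

Take the finite configurations as an orthonormal basis of a Hilbert space. A \emph{quantum cellular automaton} is a unitary on this space that commutes with translations and conjugates each one-cell operator to an operator supported within a bounded distance. Every reversible cellular automaton that fixes zero gives one by permuting the basis~\cite{SchW}. There are only countably many gadgets, so, as in~\cite{SchQ}, we ask for approximate implementation.

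\begin{theorem}
For all $d\ge1$ and $q\ge2$ there is a quantum cellular automaton $Q$ on $\Z^d$, with cells $\mathbb{C}^q$, that has the following property. For every $n$, every unitary $U$ on $(\mathbb{C}^q)^{\otimes D}$ and every $\varepsilon>0$, there are finite configurations $g,g'$ on $\Z^d\setminus D$, a time $t$ and a phase $\theta$ such that
\[\bigl\|Q^t(\psi\otimes|g\rangle)-e^{i\theta}\,U\psi\otimes|g'\rangle\bigr\|\le\varepsilon\qquad\text{for all unit vectors }\psi.\]
If $U$ is a product of $s$ gates on at most two cells each, then $t$ and the size of $g$ are polynomial in $n$, $s$ and $\log(1/\varepsilon)$.
\end{theorem}
\begin{proof}
Give the head two more operations on its first hand bit, the Hadamard gate and $\mathrm{diag}(1,e^{i\pi/4})$, and allow them in orders. The transition becomes a unitary $\Theta$ on the span of the tape labels. It still permutes the control parts and preserves the fuel bits.

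Let $\Theta_z$ act on the $\ell$ cells starting at $z$, as $\Theta$ on tape tiles and as the identity on all other words. If two distinct such intervals overlap, they cannot both hold tiles, so $(\Theta_z-I)(\Theta_{z'}-I)=0$. Thus all the $\Theta_z$ commute. Their product is translation invariant and is a circuit of depth $\ell$, so it is a quantum cellular automaton. Define $Q$ as we defined $F$, with this product as the transition.

Expand the state in the basis after each map. Along every branch, a transition or its inverse only relabels tape tiles and keeps their fuel. These are the only properties of the transition used in Lemmas~\ref{lem:advance} and~\ref{lem:fuel}. The proof of Lemma~\ref{lem:separate} shows that the machine phase acts as a tensor product across the wall. So in every branch of the read process the wall moves in the same way and the territory ends blank. The process therefore defines an isometry
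\[\rho:(\mathbb{C}^q)^{\otimes D}\to(\mathbb{C}^2)^{\otimes N}.\]
After collection, $N$ stored qubits hold $\rho\psi$, and everything else is in a fixed basis state. The backward process likewise defines an isometry $\omega$. As in Lemma~\ref{lem:write}, running forward undoes it, so delivering $\omega\varphi$ leaves $\varphi$ in $D$ and a fixed basis state elsewhere.

With letters written in binary, $\rho$ and $\omega$ have exact circuits $C_\rho$ and $C_\omega$ of size polynomial in $n$, whose gates have bounded width and whose ancillas start and end at zero. Indeed, by Lemma~\ref{lem:fuel} each transition on the territory is a product of $O(n^d)$ gates $\Theta_z^{\pm1}$. Every other map is an injection on the basis states that occur, with polynomial-size circuits in both directions, so the second fact of Section~\ref{sec:defs} applies to it.

The circuit $C_\omega(U\otimes I)C_\rho^{-1}$ maps $\rho\psi$ to $\omega U\psi$ and returns its ancillas to zero. The two new gates and the controlled NOT approximate every unitary up to a phase. By the Solovay--Kitaev theorem, they approximate a circuit of $r$ gates of bounded width to within $\varepsilon$ using $r\cdot\mathrm{polylog}(r/\varepsilon)$ gates~\cite{NC}. Order the head to apply such an approximation and then deliver the result. With the exact circuit, the final state would be $U\psi\otimes|g'\rangle$, as in Theorem~\ref{thm:main}(c). When the gates are finished, the actual state is within $\varepsilon$ of the exact one, up to a fixed phase. The remaining evolution is unitary and preserves this distance.
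\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have shown that physical universality needs no structure in the alphabet. Two states, or one qubit, suffice in every dimension. In the classical case, moving the computation away from the region also makes the size of a gadget depend on the description of the map and not on its circuit.

Several questions remain. Our radius is a very large constant, and the least radius of a binary physically universal automaton is unknown. Reading and writing take only $n$ steps each, but the computation between them uses a single head, so one may ask for a total time governed by circuit depth and the distances involved. Finally, it would be interesting to extend the construction to mixing shifts of finite type, where a retreating tip cannot print arbitrary words.

\begin{thebibliography}{99}

\bibitem{Ben} C.~H. Bennett, \emph{Logical reversibility of computation}, IBM Journal of Research and Development \textbf{17} (1973), 525--532.

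\bibitem{BLR} M.~Boyle, D.~Lind, and D.~Rudolph, \emph{The automorphism group of a shift of finite type}, Transactions of the AMS \textbf{306} (1988), 71--114.

\bibitem{Jan} D.~Janzing, \emph{Is there a physically universal cellular automaton or Hamiltonian?}, arXiv:1009.1720, 2010.

\bibitem{KR} K.~H. Kim and F.~W. Roush, \emph{On the automorphism groups of subshifts}, Pure Mathematics and Applications, Series B \textbf{1} (1990), 203--230.

\bibitem{Kop} J.~Kopra, \emph{Glider automorphisms and a finitary Ryan's theorem for transitive subshifts of finite type}, Natural Computing \textbf{19} (2020).

\bibitem{LSW} A.~Luchsinger, R.~Schweller, and T.~Wylie, \emph{Self-assembly of shapes at constant scale using repulsive forces}, arXiv:1608.04791, 2016.

\bibitem{NC} M.~A. Nielsen and I.~L. Chuang, \emph{Quantum Computation and Quantum Information}, Cambridge University Press, 2000, Section 4.5 and Appendix 3.

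\bibitem{Sal} V.~Salo, \emph{Transitive action on finite points of a full shift and a finitary Ryan's theorem}, arXiv:1610.05487, 2016.

\bibitem{ST} V.~Salo and I.~T\"orm\"a, \emph{A one-dimensional physically universal cellular automaton}, Computability in Europe (CiE 2017); arXiv:1501.03988.

\bibitem{STM} V.~Salo and I.~T\"orm\"a, \emph{A physically universal Turing machine}, arXiv:2003.10328, 2020.

\bibitem{Sch} L.~Schaeffer, \emph{A physically universal cellular automaton}, Innovations in Theoretical Computer Science (ITCS 2015).

\bibitem{SchQ} L.~Schaeffer, \emph{A physically universal quantum cellular automaton}, Cellular Automata and Discrete Complex Systems (AUTOMATA 2015).

\bibitem{SchW} B.~Schumacher and R.~F. Werner, \emph{Reversible quantum cellular automata}, arXiv:quant-ph/0405174, 2004.

\bibitem{SS} R.~Schweller and M.~Sherman, \emph{Fuel efficient computation in passive self-assembly}, SODA 2013, 1513--1525.

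\bibitem{SW} D.~Soloveichik and E.~Winfree, \emph{Complexity of self-assembled shapes}, SIAM Journal on Computing \textbf{36} (2007), 1544--1569.

\bibitem{Tof} T.~Toffoli, \emph{Reversible computing}, ICALP 1980, 632--644.

\bibitem{vN} J.~von Neumann, \emph{Theory of Self-Reproducing Automata} (A.~W. Burks, ed.), University of Illinois Press, 1966.

\end{thebibliography}
\end{document}
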